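\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bz}{\boldsymbol{z}}
\newcommand{\By}{\boldsymbol{y}}
\newcommand{\Bb}{\boldsymbol{b}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\BJ}{\boldsymbol{J}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\Bzeta}{\boldsymbol{\zeta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Steady flows through a non-symmetric aperture]{Failure of the Jeffery--Hamel asymptotics for steady Navier--Stokes flows through a non-symmetric plane aperture}
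\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady Navier--Stokes flows with a small flux $\Phi$ through a two-dimensional aperture. If the aperture is symmetric, the far field is known to be a small Jeffery--Hamel flow on both sides. The non-symmetric case has been open since 1996. We show that the known asymptotics survive upstream and fail downstream. Upstream, every solution obeying the energy inequality converges to the pure inflow. Downstream, if a constant $A$ determined by the Stokes flow is not zero, then $|x||\Bu|$ reaches a size independent of $\Phi$ at a radius $R$ with $\Phi R^{\Phi/\pi}\to 48/(\pi A^2)$. For a generic shape of the wall we have $A\neq0$, and no such solution converges downstream to the small Jeffery--Hamel flow. There is no external force. The proof rests on an ODE for the asymmetry of the flow and on a second variation of the boundary.
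\end{abstract}

\maketitle

\section{Introduction and Main Results}

We are interested in the behavior at infinity of solutions to the steady Navier--Stokes equations
\begin{equation}\label{SNS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\quad \operatorname{div}\Bu=0\quad\text{in }\Omega,\qquad \Bu=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^2$ is an \emph{aperture domain}. This means that $\Omega$ is open and connected, and that
\[
\Omega\setminus K=(H_+\cup H_-)\setminus K
\]
for a compact set $K$ and two disjoint open half-planes $H_\pm$. No regularity or symmetry is assumed inside $K$. The basic example is the straight aperture $\{x_1\neq0\}\cup\{|x_2|<d\}$. We prescribe the flux $\Phi>0$ from the upstream side $H_-$ to the downstream side $H_+$. In each half-plane we use polar coordinates $(r,\theta)$, $0<\theta<\pi$, centered at a point of its boundary. After a dilation we may assume that $K\cap\overline{H_\pm}\subset\{r<e^{-2}\}$.

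The natural candidates for the far field are the self-similar, or Jeffery--Hamel, flows. For small $Q\in\R$ there is exactly one small symmetric self-similar flow in the half-plane with outward flux $Q$. It has the form
\[
\BJ_Q=\frac{F_Q'(\theta)}{r}\,\Be_r,\qquad F_Q'(\theta)=\frac{2Q}{\pi}\sin^2\theta+O(Q^2).
\]
The following is known in the symmetric case.

\begin{theorem}[\cite{GPS,BGLWX}]\label{thm:known}
Let $\Omega$ be the straight aperture and let $\Phi>0$ be small. Then \eqref{SNS} has a symmetric solution with flux $\Phi$ whose leading terms in $H_-$ and $H_+$ are $\BJ_{-\Phi}$ and $\BJ_{\Phi}$. The flow $\BJ_{-\Phi}$ is a pure inflow, and $\BJ_\Phi$ has one outflow region between two inflow regions.
\end{theorem}

The solution was constructed by Galdi, Padula and Solonnikov \cite{GPS}. The two profiles were identified by Bang, Gui, Liu, Wang and Xie \cite{BGLWX}, as a consequence of their classification of self-similar flows in sectors. Nazarov \cite{N96,N99} treated domains with two sector outlets. He needs no symmetry if both angles are less than $\pi$, but does need it for half-planes.

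The reason is that the Stokes system in a half-plane has a second solution of order $1/r$, namely $r^{-1}\sin2\theta\,\Be_r$. It carries no flux, and symmetry removes it. For a half-plane joined to a channel, Nazarov, Sequeira and Videman \cite{NSV1,NSV2} found that the linearization at $\BJ_Q$ is well posed for $Q<0$ and ill posed for $Q>0$. They solved the nonlinear problem in the first case. Guillod and Wittwer \cite{GW} constructed flows in a half-plane with Jeffery--Hamel asymptotics under a compatibility condition on the data. They recorded the non-symmetric aperture problem as open, and their simulations suggest that for positive flux the far field is not the Jeffery--Hamel flow. Our purpose is to decide whether Theorem \ref{thm:known} holds without symmetry.

We consider all \emph{Leray solutions}, that is, solutions with finite Dirichlet integral which satisfy the energy inequality in each half-plane (Definition \ref{def:leray}). This class contains the solutions given by invading domains and every solution with $\Bu=O(1/|x|)$. Upstream, symmetry is not needed.

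\begin{theorem}\label{thm:up}
For every aperture domain there are $\Phi_0>0$ and $C$ such that the following holds for $0<\Phi<\Phi_0$. A Leray solution with flux $\Phi$ exists, and every such solution satisfies
\[
|\Bu-\BJ_{-\Phi}|\le C\Phi\, r^{-1-\Phi/7}\qquad\text{in }H_-\cap\{r\ge1\}.
\]
\end{theorem}

To describe the other side, let $\BU$ be the Stokes flow in $\Omega$ with unit flux and finite Dirichlet integral. As we recall in Section \ref{sec:ode},
\begin{equation}\label{defA}
\BU=\frac1r\Big(\frac2\pi\sin^2\theta+A\sin2\theta\Big)\Be_r+O(r^{-3/2})\qquad\text{in }H_+.
\end{equation}
We call $A=A(\Omega)$ the \emph{asymmetry} of $\Omega$. It vanishes for symmetric domains.

\begin{theorem}\label{thm:down}
There is a universal constant $\eps_0>0$ with the following properties. Assume that $A(\Omega)\neq0$.
\begin{enumerate}
\item Fix $0<\eps\le\eps_0$. For a Leray solution with flux $\Phi$, let
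\[
R=\inf\{r\ge1:\ \max_\theta r|\Bu(r,\theta)|\ge\eps\ \text{ in }H_+\}.
\]
Then $R<\infty$ if $\Phi$ is small, and, uniformly over all Leray solutions,
\begin{equation}\label{radius}
\lim_{\Phi\to0}\Phi\,R^{\Phi/\pi}=\frac{48}{\pi A^2}.
\end{equation}
In particular, for small $\Phi$ no solution satisfies $r|\Bu|<\eps_0$ in $H_\pm\cap\{r\ge1\}$.
\item Let $\Bu_j$ be Leray solutions with fluxes $\Phi_j\to0$. There are radii $R_j$ obeying \eqref{radius} such that a subsequence of $R_j\Bu_j(R_j\,\cdot)$ converges smoothly on compact subsets of $\overline{H_+}\setminus\{0\}$. The limit $\Bu_\infty$ is a solution in $H_+$ with zero flux and the no-slip condition, $\nabla\Bu_\infty\in L^2(\{r>1\})$, and
\[
\Bu_\infty=\frac1r\Big(\frac{48}{\log(1/r)}\Big)^{1/2}\big(\operatorname{sgn}(A)\sin2\theta\,\Be_r+o(1)\big)\qquad\text{as }r\to0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus an arbitrarily small flux produces, far downstream, a flow whose Reynolds number $r|\Bu|$ is not small. On its way there the fluid moves outward along one wall and inward along the other, and the sign of $A$ selects the wall. The estimate $|\Bu|\le C\Phi/|x|$, on which the theory of the symmetric case is built, is false whenever $A\ne0$ and $\Phi$ is small.
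\end{remark}

Theorem \ref{thm:down} does not prevent the flow from returning to $\BJ_\Phi$ beyond the radius $R$. Our last result excludes this for generic domains, and shows that $A\ne0$ is generic. Suppose that, in some Cartesian coordinates $(x,y)$ and in an open rectangle $\cR\subset K$, the domain is $\{y>\gamma(x)\}$, where $\gamma\in C^8$ and the graph of $\gamma$ joins the two vertical sides. Fix an open interval $I$ whose closure lies in the projection of $\cR$, and let
\[
P=\{\tau\in C^8(\R):\ \operatorname{supp}\tau\subset\overline I\}.
\]
For $\tau$ in a small open ball $P_0\subset P$ centered at $0$, let $\Omega_\tau$ be obtained from $\Omega$ by replacing $\gamma$ with $\gamma+\tau$.

\begin{theorem}\label{thm:generic}
\begin{enumerate}
\item The set of $\tau$ with $A(\Omega_\tau)\neq0$ is open and dense in $P_0$.
\item There is $\Phi_0>0$ such that, for each $\Phi\in(0,\Phi_0)$ and all $\tau$ outside a meagre subset of $P_0$, every Leray solution in $\Omega_\tau$ with flux $\Phi$ satisfies
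\[
\limsup_{r\to\infty}\ \max_\theta r|\Bu(r,\theta)|\ge\eps_0\qquad\text{in }H_+ .
\]
In particular, no solution with $\Bu=O(1/|x|)$, and no Leray solution, has $\BJ_\Phi$ as its leading term downstream.
\end{enumerate}
\end{theorem}

\begin{remark}
Every aperture domain has such a boundary arc once a small bump is added to the wall. Hence the downstream part of Theorem \ref{thm:known} is destroyed by arbitrarily small smooth bumps on the wall of the straight aperture.
\end{remark}

\begin{remark}
We do not identify the actual downstream far field. Our theorems exclude neither a bound $|\Bu|\le C/|x|$ with $C\ge\eps_0$ nor convergence to a Jeffery--Hamel flow of amplitude at least $\eps_0$.
\end{remark}

The proofs use $t=\log r$ as a time variable. As long as $r|\Bu|$ is small, the amplitude $a(t)$ of the mode $r^{-1}\sin2\theta\,\Be_r$ obeys
\begin{equation}\label{amplitude}
a'=\frac{Q}{2\pi}\,a+\frac1{96}\,a^3
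\end{equation}
up to controlled errors, where $Q=\pm\Phi$. The pitchfork bifurcation and the spatial instability of Jeffery--Hamel flows are familiar from formal and numerical studies \cite{SD,BDZ,GHS}, and the reduction is in the spirit of spatial center manifolds \cite{Mielke}. However, a Leray solution is not known to be small at infinity, and by Theorem \ref{thm:down} it need not stay small. We therefore derive \eqref{amplitude} on finite intervals. To control the outer end we observe that the energy inequality lets $r|\Bu|$ grow at most like $r$, while the unstable Stokes modes grow at least like $r^2$. For Theorem \ref{thm:generic} we follow the general strategy of Henry \cite{Henry} for boundary perturbations. A first variation of a no-slip wall only shows that an adjoint solution has zero shear there, which is not enough for unique continuation. The missing datum comes from the second variation.

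Section \ref{sec:leray} contains the energy estimates, and Section \ref{sec:ode} the derivation of \eqref{amplitude}. Theorems \ref{thm:up} and \ref{thm:down} are proved in Section \ref{sec:flows}, and Theorem \ref{thm:generic} in Section \ref{sec:generic}.

\section{Leray solutions and energy estimates}\label{sec:leray}

Let $V$ be the completion, in the norm $\|\nabla\Bz\|_2$, of the space $C^\infty_{c,\sigma}(\Omega)$ of solenoidal test fields. Since these fields vanish on a half-line, the Poincar\'e inequality on circles gives Hardy's inequality
\begin{equation}\label{hardy}
\|(1+|x|)^{-1}\Bz\|_2\le C\|\nabla\Bz\|_2 ,
\end{equation}
and $V$ is compactly embedded in $L^4$ of bounded sets. In $H_\pm$ we write $\nabla^\perp\psi=r^{-1}\psi_\theta\Be_r-\psi_r\Be_\theta$. Fix $k(\theta)$ with $k'\in C_c^\infty(0,\pi)$, $k(0)=0$ and $k(\pi)=1$. Let $\Bb$ be a smooth solenoidal field which equals $\pm\nabla^\perp k$ in $H_\pm\cap\{r\ge e^{-1}\}$ and is otherwise supported in a compact subset of $\Omega$.

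A \emph{solution with flux $\Phi$} is a field $\Bu\in\Phi\Bb+V$ which satisfies \eqref{SNS} weakly. Every $\Bz\in V$ with bounded support is then an admissible test field. The Stokes flow $\BU$ is the unique weak solution of the Stokes system in $\Bb+V$.

In either half-plane, for $r>e^{-2}$, we have $\Bu=\nabla^\perp\psi$ with
\[
\psi|_{\theta=0}=0,\qquad \psi|_{\theta=\pi}=Q:=\pm\Phi,\qquad \psi_\theta|_{\theta=0,\pi}=0 .
\]
We regard $\psi$ as a function of $(t,\theta)$, $t=\log r$, and set
\[
S_t=(t,t+1)\times(0,\pi),\qquad \|\chi\|_t=\|\chi\|_{H^4(S_t)},\qquad m(t)=\|\psi\|_t .
\]
Let $S_t^*=(t-\frac12,t+\frac32)\times(0,\pi)$. By scaling, the Sobolev embedding and the local regularity theory of plane flows near a flat wall \cite{Galdi},
\begin{equation}\label{reg}
|Q|+\sup_{S_t}r|\Bu|\le Cm(t),\qquad m(t)\le C\min\Big\{\|\psi\|_{H^2(S_t^*)},\ \sup_{S_t^*}r|\Bu|\Big\}.
\end{equation}
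The second bound holds if the minimum is at most $1$, and the constants are universal. A bound of any size for this minimum bounds all derivatives of $\psi$ on $S_t$.

Let $\eta(r)$ be a cutoff function which vanishes for $r\le1$ and equals $1$ for large $r$. Define $\Bz_\pm\in V$ to be $\nabla^\perp(\eta(\psi-Qk))$ in $H_\pm$ and zero elsewhere, and put
\[
\cE(\Bz)=\int_\Omega\nabla\Bu:\nabla\Bz+\int_\Omega\big(\Bu\cdot\nabla(\Bu-\Bz)\big)\cdot\Bz .
\]
For $\Bz=\Bz_\pm$ the last integral converges by \eqref{hardy}, because $\Bu-\Bz_\pm=\Phi\Bb$ far out in $H_\pm$. If $\Bz'\in V$ has bounded support, the equation and an integration by parts give
\begin{equation}\label{invariance}
\cE(\Bz+\Bz')=\cE(\Bz).
\end{equation}
Hence $\cE(\Bz_\pm)$ does not depend on $\eta$.

\begin{definition}\label{def:leray}
A solution $\Bu$ is a \emph{Leray solution} if $\cE(\Bz_+)\le0$ and $\cE(\Bz_-)\le0$.
\end{definition}

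\begin{lemma}\label{lem:leray}
Every solution with $\Bu=O(1/|x|)$ is a Leray solution. If $\Phi$ is small, a Leray solution exists, and all of them satisfy $\|\nabla\Bu\|_2\le C\Phi$. Moreover, $\Bu/\Phi-\BU\rightharpoonup0$ in $V$ as $\Phi\to0$.
\end{lemma}

\begin{proof}
If $\Bu=O(1/|x|)$, then $\nabla\Bu=O(|x|^{-2})$. Cut off the stream function of $\Bz_\pm$ at a large radius $\rho$. The new field has $\cE=0$ by \eqref{invariance}, and the error is $O(\rho^{-2})$. Thus $\cE(\Bz_\pm)=0$.

For a Leray solution let $\Bz=\Bu-\Phi\Bb$. By \eqref{invariance}, $\cE(\Bz)=\cE(\Bz_+)+\cE(\Bz_-)\le0$. With \eqref{hardy} this gives
\[
\|\nabla\Bz\|_2^2\le C\Phi\|\nabla\Bz\|_2+C\Phi\big(\Phi+\|\nabla\Bz\|_2\big)\|\nabla\Bz\|_2 .
\]
So $\|\nabla\Bu\|_2\le C\Phi$, and every weak limit of $\Bu/\Phi$ is the Stokes flow.

The same estimate yields uniformly bounded solutions $\Bu_n=\Phi\Bb+\Bz_n$ of the weak problems in $\Omega\cap B_n$, with $\Bz_n\in V(\Omega\cap B_n)$. They satisfy $\cE(\Bz_{n,\pm})=0$. Near the support of $\nabla\eta$ a subsequence converges smoothly. In the region where $\eta=1$, the functional $\cE$ is the sum of a bounded linear term and the quadratic form $\int|\nabla\Bz|^2+\Phi(\Bz\cdot\nabla\Bb)\cdot\Bz$. This form is nonnegative for small $\Phi$, and hence weakly lower semicontinuous. Therefore the limit is a Leray solution.
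\end{proof}

\begin{lemma}\label{lem:growth}
There are universal constants $\eps_1$ and $C$ such that the following holds for a Leray solution in either half-plane. If $t\ge0$ and $m(t)\le\eps_1$, then
\begin{equation}\label{tail}
\int_{r>e^t}|\nabla\Bu|^2\le Ce^{-2t}m(t)^2 .
\end{equation}
If, moreover, $s\ge t+1$ and $e^{s-t}m(t)\le\eps_1$, then $m(s)\le Ce^{s-t}m(t)$.
\end{lemma}

\begin{proof}
By scaling we may take $t=0$. Write $m=m(0)$ and choose $\eta=1$ for $r\ge e$. Let $\Bz=\Bz_\pm$ and $\By=\Bu-\Bz$. Then $r|\By|+r^2|\nabla\By|\le Cm$ for $r\ge1$. The inequality $\cE(\Bz)\le0$ and the Poincar\'e inequality on half-circles give
\[
\|\nabla\Bz\|_2^2\le-\int\nabla\By:\nabla\Bz-\int\big((\By+\Bz)\cdot\nabla\By\big)\cdot\Bz\le C(m+m^2)\|\nabla\Bz\|_2+Cm\|\nabla\Bz\|_2^2 .
\]
This proves \eqref{tail}. Since $\psi$ and $\nabla\psi$ vanish at $\theta=0$, it follows that $\|\psi\|_{H^2(S_s^*)}\le Ce^sm$ for $s\ge1$. Now use \eqref{reg}.
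\end{proof}

\section{Reduction of the problem to an ODE}\label{sec:ode}

In this section we work in one half-plane, all constants are universal, and $\Delta=\partial_t^2+\partial_\theta^2$. The vorticity equation reads $L\psi=N(\psi,\psi)$, where
\[
L=\big((\partial_t-2)^2+\partial_\theta^2\big)\Delta,\qquad N(\chi_1,\chi_2)=\partial_\theta\chi_1\,(\partial_t-2)\Delta\chi_2-\partial_t\chi_1\,\partial_\theta\Delta\chi_2 .
\]
We write $B(\chi_1,\chi_2)=N(\chi_1,\chi_2)+N(\chi_2,\chi_1)$, and $\langle\cdot,\cdot\rangle$ for the product in $L^2(0,\pi)$. By the Sobolev and trace theorems,
\begin{equation}\label{product}
\|N(\chi_1,\chi_2)\|_{L^2(S_t)}+\|N(\chi_1,\chi_2)(t,\cdot)\|_{L^2(0,\pi)}\le C\|\chi_1\|_t\|\chi_2\|_t .
\end{equation}
A function $\chi$ is \emph{clamped} if $\chi=\chi_\theta=0$ at $\theta=0,\pi$. The functions
\[
\varphi=\sin^2\theta,\qquad h=\frac{2\theta-\sin2\theta}{2\pi}
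\]
satisfy $L\varphi=Lh=0$, and $\varphi$ spans the clamped kernel of $\partial_\theta^4+4\partial_\theta^2$. So this operator is invertible on clamped functions that are odd about $\pi/2$. The implicit function theorem then gives the profile $F=F_Q(\theta)=Qh+O(Q^2)$ of $\BJ_Q$, in every $C^j$ norm. The function $v=\psi-F$ is clamped and satisfies
\begin{equation}\label{veq}
Lv=B(F,v)+N(v,v).
\end{equation}

For a clamped function $\chi$ define
\[
a_\chi(t)=\frac1{2\pi}(\partial_t-2)\big[\,2\langle\varphi'',\chi\rangle+\partial_t(\partial_t-2)\langle\varphi,\chi\rangle\,\big].
\]
Since $L=\partial_\theta^4+4\partial_\theta^2+2\partial_t(\partial_t-2)\partial_\theta^2+\partial_t^2(\partial_t-2)^2$, we have
\begin{equation}\label{aprime}
a_\chi'=\frac1{2\pi}\langle\varphi,L\chi\rangle,\qquad a_\varphi=1,\qquad |a_\chi(t)|\le C\|\chi\|_t .
\end{equation}
From now on $a=a_v$ and $\sigma=1/8$. The section is devoted to the following statement, in which we decrease $\eps_1$ if necessary.

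\begin{pro}\label{pro:ode}
Let $0\le T\le\infty$, and assume that $m(t)\le\eps_1$ for $0\le t\le T$. Put
\[
\mu=|Q|+|a|,\qquad \beta(t)=\|v\|_0\,e^{-\sigma t}+\|v\|_T\,e^{-\sigma(T-t)},
\]
where the last term is omitted if $T=\infty$. Then, for $0\le t\le T$,
\begin{gather}
\|v-a(t)\varphi\|_t\le C(\mu|a|+\beta),\label{slave}\\
\Big|a'-\frac{Q}{2\pi}a-\frac{a^3}{96}\Big|\le C\mu\,(|Q|+a^2)\,|a|+C(\mu+\beta)\beta .\label{ode}
\end{gather}
\end{pro}

We begin with the linear theory. Let $L(\lambda)$ be the operator on clamped functions of $\theta$ obtained by replacing $\partial_t$ with $\lambda$. For $\lambda\ne0,1,2$ its characteristic equation is $\sin^2(\pi\lambda)=0$, and one checks directly that $\lambda=1$ is not an eigenvalue. So the only eigenvalue with $-1<\operatorname{Re}\lambda<2$ is $\lambda=0$. It is simple, because $\langle\varphi,L'(0)\varphi\rangle=-4\langle\varphi,\varphi''\rangle=2\pi$.

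Kondratiev's theory \cite{Kon,KMR} therefore gives the following on the strip $\R\times(0,\pi)$. For $\kappa\in(-1,0)\cup(0,2)$, the operator $L$ is an isomorphism from the clamped functions in $e^{\kappa t}H^4$ onto $e^{\kappa t}L^2$. For a right-hand side with compact support, the solutions for $\kappa=3/2$ and $\kappa=-3/4$ differ by a multiple of $\varphi$.

Given $T<\infty$ and a base point $t\in[0,T]$, write
\[
[\chi]_\nu=\sup_{0\le s\le T}e^{-\nu|s-t|}\|\chi\|_s,\qquad |g|_\nu=\sup_{0\le s\le T}e^{-\nu|s-t|}\|g\|_{L^2(S_s)} .
\]

\begin{lemma}\label{lem:linear}
Let $\chi\in H^4((0,T+1)\times(0,\pi))$ be clamped, and let $1/8\le\nu\le1/2$. Then
\begin{gather}
\|\chi-a_\chi(t)\varphi\|_t\le C\big(e^{-t/2}\|\chi\|_0+e^{-3(T-t)/2}\|\chi\|_T+|L\chi|_{1/2}\big),\label{lin1}\\
[\chi]_\nu\le C\big(|a_\chi(t)|+e^{-\nu t}\|\chi\|_0+e^{-\nu(T-t)}\|\chi\|_T+|L\chi|_\nu\big).\label{lin2}
\end{gather}
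\end{lemma}

\begin{proof}
We may assume $T\ge1$, since otherwise $S_0$ and $S_T$ cover the domain. Let $\tilde\chi$ be $\chi$ times a cutoff function which equals $1$ on $[1,T]$ and is supported in $(0,T+1)$. The difference $\chi-\tilde\chi$ and the commutator are supported in $S_0\cup S_T$, where they are bounded by $C\|\chi\|_0$ and $C\|\chi\|_T$.

Split $L\tilde\chi=\sum_jg_j$ with $g_j$ supported in $S_j$, $j\in\mathbb Z$. Let $\chi_j$ solve $L\chi_j=g_j$ with $\kappa=3/2$, so that $\tilde\chi=\sum_j\chi_j$. For suitable constants $c_j$,
\[
\|\chi_j\|_t\le Ce^{-3(j-t)/2}\|g_j\|_2\quad(j\ge t),\qquad \|\chi_j-c_j\varphi\|_t\le Ce^{-3(t-j)/4}\|g_j\|_2\quad(j<t).
\]
Summing, we bound $\|\chi-c\varphi\|_t$ by the right-hand side of \eqref{lin1} for some constant $c$. By \eqref{aprime}, $|a_\chi(t)-c|$ has the same bound. This proves \eqref{lin1}.

For \eqref{lin2}, apply \eqref{lin1} at each point $s$, and use $|a_\chi(s)-a_\chi(t)|\le Ce^{\nu|s-t|}|L\chi|_\nu$, which follows from \eqref{aprime}.
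\end{proof}

Let $\Psi$ be the stream function of $\BU$ in $H_+$. Then $\Psi-h$ is clamped, $L(\Psi-h)=0$, and $\|\Psi-h\|_T\le Ce^T$. Hence $A:=a_{\Psi-h}$ is constant. Letting $T\to\infty$ in \eqref{lin1} gives \eqref{defA}.

\begin{proof}[Proof of Proposition \ref{pro:ode}]
It suffices to treat $T<\infty$. Fix the base point $t$, and write $\alpha=a(t)$, $\mu=\mu(t)$, $\beta=\beta(t)$ and $\rho=|Q|+\alpha^2$. Note that $\mu+\beta\le C\eps_1$ and $\mu|\alpha|\le C\rho$.

\textbf{Step 1.} By \eqref{veq} and \eqref{product}, $|Lv|_\sigma\le C\eps_1[v]_\sigma$. Hence \eqref{lin2} gives
\begin{equation}\label{step1}
[v]_\sigma\le C(|\alpha|+\beta).
\end{equation}
Using \eqref{step1} with the base points $0$ and $T$, we get $|\alpha|\le Ce^{\sigma t}\beta(0)$ and $|\alpha|\le Ce^{\sigma(T-t)}\beta(T)$. Therefore
\begin{equation}\label{ends}
\big(e^{-2\sigma t}+e^{-2\sigma(T-t)}\big)|\alpha|\le C\beta .
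\end{equation}

\textbf{Step 2.} Let $v_1=v-\alpha\varphi$. Then $a_{v_1}(t)=0$, and
\[
|Lv_1|_{2\sigma}=|Lv|_{2\sigma}\le C(|Q|+[v]_\sigma)[v]_\sigma\le C(\mu|\alpha|+\beta).
\]
By \eqref{lin2} and \eqref{ends}, $[v_1]_{2\sigma}\le C(\mu|\alpha|+\beta)$. This proves \eqref{slave}.

\textbf{Step 3.} The clamped function
\[
\varphi_2=\frac{\sin2\theta}{48}-\frac{\sin4\theta}{96}
\]
satisfies $L\varphi_2=-2\sin4\theta=N(\varphi,\varphi)$ and $a_{\varphi_2}=0$. Let $v_2=v_1-\alpha^2\varphi_2$. Then $a_{v_2}(t)=0$ and
\[
Lv_2=B(F,v)+N(v_1,v)+\alpha N(\varphi,v_1).
\]
Steps 1 and 2 give $|Lv_2|_{3\sigma}\le C(\rho|\alpha|+\beta)$. By \eqref{lin2} and \eqref{ends}, $\|v_2\|_t\le C(\rho|\alpha|+\beta)$.

\textbf{Step 4.} We expand \eqref{veq} as
\begin{align*}
Lv={}&\alpha B(F,\varphi)+\alpha^2N(\varphi,\varphi)+\alpha^3B(\varphi,\varphi_2)\\
&+B(F,v_1)+\alpha B(\varphi,v_2)+N(v_1,v_1).
\end{align*}
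By \eqref{product}, the $L^2(0,\pi)$ norm of the second line at time $t$ is at most $C\mu\rho|\alpha|+C(\mu+\beta)\beta$. If $g$ depends only on $\theta$, then $B(\varphi,g)=-2(\varphi'g')'$, so that
\[
\langle\varphi,B(\varphi,g)\rangle=2\int_0^\pi g'\sin^22\theta\,d\theta .
\]
This equals $1$ for $g=h$, it equals $0$ for $g=\varphi$, and it equals $\pi/48$ for $g=\varphi_2$. Thus the first line contributes $Q\alpha+\frac{\pi}{48}\alpha^3+O(Q^2|\alpha|)$ to $\langle\varphi,Lv\rangle$. Now \eqref{ode} follows from \eqref{aprime}.
\end{proof}

\section{Upstream and downstream flows}\label{sec:flows}

For a Leray solution and either half-plane, let $T_\eps\in[0,\infty]$ be the first time $t\ge0$ at which $m(t)\ge\eps$. Theorems \ref{thm:up} and \ref{thm:down} will be deduced from the next proposition.

\begin{pro}\label{pro:exit}
There is a universal $\eps_2\in(0,\eps_1]$ such that the following holds for each fixed $\eps\in(0,\eps_2]$ and all Leray solutions with sufficiently small flux.
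\begin{enumerate}
\item In $H_-$ we have $T_\eps=\infty$ and $\|v\|_t\le C\Phi e^{-\Phi t/7}$.
\item In $H_+$, if $A\ne0$, then
\[
T_\eps=\frac\pi\Phi\Big(\log\frac{48}{\pi A^2\Phi}+o(1)\Big)\qquad\text{as }\Phi\to0 .
\]
\end{enumerate}
\end{pro}

Write $T=T_\eps$ and $T_1=T-40\log(1/\Phi)$. By Lemma \ref{lem:leray} and \eqref{reg}, $m(s)\le C\Phi e^s$ as long as the right-hand side is small. In particular, $\|v\|_0\le C\Phi$, and $T\to\infty$ as $\Phi\to0$. Proposition \ref{pro:ode} applies on $[0,T]$ with
\begin{equation}\label{beta}
\beta(t)\le C\Phi e^{-\sigma t}+C\eps e^{-\sigma(T-t)},
\end{equation}
where the second constant is universal. We first show that a solution can cease to be small only through the growth of $a$.

\begin{lemma}\label{lem:exit}
There are universal positive constants $M,c_0,C_0,\eps_2$, with $40C_0\eps_2\le1/8$, such that the following holds for $\eps\le\eps_2$ and small $\Phi$. If $T<\infty$, then $T_1>0$ and
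\begin{equation}\label{lower}
|a(t)|\ge c_0\eps\,e^{-C_0\eps(T-t)}\ge\Phi^{1/4}\qquad\text{for }T_1\le t\le T-M .
\end{equation}
\end{lemma}

\begin{proof}
Let $M\ge1$ and $e^M\eps\le\eps_1$. Lemma \ref{lem:growth} gives $\eps=m(T)\le Ce^Mm(T-M)$. We estimate $m(T-M)$ by \eqref{lin1}, using $|Lv|_{1/2}\le C\eps^2$. The result is
\[
\eps\le Ce^M\big(|a(T-M)|+\eps^2+O(\Phi)\big)+Ce^{-M/2}\eps
\]
with a universal $C$. Fix $M$ large, then take $\eps_2$ small, and then $\Phi$ small. We obtain $|a(T-M)|\ge2c_0\eps$.

By \eqref{ode}, $|a'|\le C_0\eps(|a|+\beta)$. Decrease $\eps_2$ so that $40C_0\eps_2\le1/8$. For $\max\{T_1,0\}\le t\le T-M$, Gronwall's inequality and \eqref{beta} give
\begin{align*}
2c_0\eps&\le e^{C_0\eps(T-t)}|a(t)|+C_0\eps\int_t^{T-M}e^{C_0\eps(T-s)}\beta(s)\,ds\\
&\le e^{C_0\eps(T-t)}|a(t)|+C\eps^2+O(\eps\Phi^{7/8}).
\end{align*}
For small $\eps_2$ and $\Phi$ this yields $|a(t)|\ge c_0\eps e^{-C_0\eps(T-t)}\ge c_0\eps\Phi^{1/8}\ge\Phi^{1/4}$. Since $|a(0)|\le C\Phi$, we must have $T_1>0$.
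\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:exit}]
On $[0,T_1]$ the second term in \eqref{beta} is $O(\Phi^5)$. So \eqref{ode} becomes
\begin{equation}\label{ode2}
\Big|a'-\frac Q{2\pi}a-\frac{a^3}{96}\Big|\le C\mu(\Phi+a^2)|a|+C\mu\,(\Phi e^{-\sigma t}+\Phi^5).
\end{equation}
The first constant is universal, and the term $\Phi^5$ is absent if $T=\infty$.

(i) Let $Q=-\Phi$. As long as $|a|\le\Phi^{3/4}$, we have, since $2\pi<7$,
\[
|a|'\le-\frac\Phi7|a|+C\big(\Phi^{7/4}e^{-\sigma t}+\Phi^5\big).
\]
Hence $|a(t)|\le C\Phi e^{-\Phi t/7}+C\Phi^4$, and by continuity this holds on all of $[0,T_1]$. In view of Lemma \ref{lem:exit}, $T=\infty$. The term $\Phi^4$ is then absent, and \eqref{slave} gives Part (1).

(ii) Let $Q=\Phi$. By reflection we may assume $A>0$, and constants may now depend on $A$. By Lemma \ref{lem:leray} and \eqref{reg}, $v/\Phi\rightharpoonup\Psi-h$ in $H^4(S_0)$. Hence
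\[
a(0)=(A+o(1))\Phi .
\]
Put $f(a)=\frac{\Phi}{2\pi}a+\frac1{96}a^3$. If $\eps_2$ is small, the first error term in \eqref{ode2} is at most $|f(a)|/4$. As long as $a\ge A\Phi/2$, we have $\mu\le Ca$, and therefore
\begin{equation}\label{ode3}
a'\ge\frac12f(a)-C\Phi e^{-\sigma t}a,\qquad \Big|\frac{a'}{f(a)}-1\Big|\le C(a+e^{-\sigma t}).
\end{equation}
The first inequality gives $a(t)\ge a(0)e^{-C\Phi}>A\Phi/2$. Thus \eqref{ode3} holds on all of $[0,T_1]$. It also gives $a'\ge f(a)/4$ for $t\ge t_0$, with $t_0$ independent of $\Phi$. Since $a\le C\eps$, we conclude that $T<\infty$ and
\[
\int_0^{T_1}a\,dt\le C+4\int_0^\infty\frac{s\,ds}{f(s)}\le C\Phi^{-1/2}.
\]
Now let
\[
G(a)=\int_a^\infty\frac{ds}{f(s)}=\frac\pi\Phi\log\Big(1+\frac{48\Phi}{\pi a^2}\Big)\le\frac{48}{a^2}.
\]
Integrating the second inequality in \eqref{ode3}, we find
\[
T_1=G(a(0))-G(a(T_1))+O(\Phi^{-1/2}).
\]
By Lemma \ref{lem:exit}, $G(a(T_1))\le48\Phi^{-1/2}$. Hence $T=G(a(0))+O(\Phi^{-1/2})$, which is Part (2).
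\end{proof}

Theorem \ref{thm:up} follows from Lemma \ref{lem:leray} and Part (1) with $\eps=\eps_2$. Note that $\Phi_0$ depends on $\Omega$ only through $\Bb$ and the constant in \eqref{hardy}.

\begin{proof}[Proof of Theorem \ref{thm:down}]
Let $C_*\ge1$ be the constant in \eqref{reg}, and put $\eps_0=\eps_2/(2C_*)$. By \eqref{reg},
\[
T_{\eps/C_*}\le\log R\le T_{2C_*\eps}+2 .
\]
So \eqref{radius} follows from Proposition \ref{pro:exit}. The last claim of Part (1) follows from the first claim of Lemma \ref{lem:leray}.

For Part (2), assume $A>0$ and let $R_j=e^{T_\eps}$ with $\eps=\eps_2$. The rescaled solutions satisfy $m(t)\le\eps$ for $-\log R_j\le t\le0$. By \eqref{tail}, their Dirichlet integrals over $\{r>1\}$ are bounded. So a subsequence converges as stated.

We have $a(T_1)>0$, and \eqref{lower} prevents a change of sign. Hence the limit satisfies $a(t)\ge c_0\eps e^{C_0\eps t}$ for $t\le-M$. It also satisfies \eqref{slave} and \eqref{ode} with $Q=0$ and $\beta=C\eps e^{\sigma t}$. Since $4C_0\eps<\sigma$, we have $\beta=o(a^4)$ as $t\to-\infty$, and so
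\[
a'=\frac{a^3}{96}\big(1+O(a)\big)\qquad\text{near }t=-\infty ,
\]
with a universal constant in the error. As $a\le C\eps_2$ is small, it follows first that $a\to0$, and then that $(a^{-2})'\to-1/48$. Thus $a\sim(48/|t|)^{1/2}$, and \eqref{slave} finishes the proof.
\end{proof}

\section{Flows in generic aperture domains}\label{sec:generic}

We map $\Omega$ onto $\Omega_\tau$ by
\[
(x,y)\mapsto\big(x,\ y+\tau(x)\,\vartheta(y-\gamma(x))\big),
\]
where $\vartheta$ is a cutoff function with small support which equals $1$ near $0$. Velocity fields are transported by composing their stream functions in $\cR$ with this map. This identifies the function spaces on $\Omega_\tau$ with those on $\Omega$, and the coefficients of the transported weak formulation depend analytically on $\tau\in P_0$. The constant $\Phi_0$ of Theorem \ref{thm:up} can be chosen uniformly in $\tau$. We decrease it when necessary, and fix $\Phi\in(0,\Phi_0)$.

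Let $X=\{\Bw\in V:(1+|x|)\nabla\Bw\in L^2\}$. Let $Z$ be the completion of $C_{c,\sigma}^\infty(\Omega)$ in the norm $\|(1+|x|)^{-1}\nabla\Bz\|_2$, and let $Y=Z'$. These are separable Hilbert spaces, and $Y$ is dense in $V'$. In the half-planes, and in terms of stream functions of $(t,\theta)$, the spaces $X$ and $Z$ correspond to the clamped functions in $H^2$ and in $e^{2t}H^2$.

Fix $\Bu_*\in\Phi\Bb+V$ which equals $\BJ_{\pm\Phi}$ in $H_\pm\cap\{r\ge1\}$ and vanishes near the deformed arc. The equation for $\Bu=\Bu_*+\Bw$ in $\Omega_\tau$ takes the form $\mathcal G(\tau,\Bw)=0$, where $\mathcal G:P_0\times X\to Y$ is analytic. Here the quadratic term is bounded because $H^2\subset W^{1,4}$ on the strip. The heart of the matter is the following.

\begin{pro}\label{pro:nobranch}
There is no analytic map $\tau\mapsto\Bw(\tau)\in X$, defined on a nonempty open subset of $P_0$, such that $\mathcal G(\tau,\Bw(\tau))=0$.
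\end{pro}

We need two lemmas on a single solution, in which we write $\Omega$ for $\Omega_\tau$.

\begin{lemma}\label{lem:decay}
A solution belongs to $\Bu_*+X$ if and only if it is a Leray solution with $\limsup_{r\to\infty}\max_\theta r|\Bu|<\eps_0$ in $H_+$. In this case $\|v\|_t=O(e^{-\sigma t})$ in $H_+$.
\end{lemma}

\begin{proof}
If $\Bu\in\Bu_*+X$, then $\limsup r|\Bu|\le C\Phi$ on both sides by \eqref{reg}, and $\Bu$ is a Leray solution by Lemma \ref{lem:leray}.

Conversely, under the stated condition $m(t)\le\eps_2$ in $H_+$ for large $t$. Apply Proposition \ref{pro:ode} with $T=\infty$ after a shift of $t$. Since $Q>0$, we get
\[
|a|'\ge\frac{|a|^3}{192}-C_1e^{-\sigma t}.
\]
So $g=|a|-\sigma^{-1}C_1e^{-\sigma t}$ satisfies $g'\ge(g_+)^3/192$. As $g$ is bounded, $g\le0$. By \eqref{slave}, $\|v\|_t=O(e^{-\sigma t})$. Together with the decay in $H_-$ from Proposition \ref{pro:exit}, this gives $\Bu\in\Bu_*+X$.
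\end{proof}

\begin{lemma}\label{lem:fredholm}
Let $\Bu\in\Bu_*+X$ be a solution, and define
\[
\langle\cL\Bw,\Bz\rangle=\int_\Omega(\nabla\Bw-\Bu\otimes\Bw-\Bw\otimes\Bu):\nabla\Bz .
\]
There is a bounded set $D\subset\Omega$, containing $\Omega\cap\cR$, such that
\begin{equation}\label{semi}
\|\Bw\|_X\le C\big(\|\cL\Bw\|_Y+\|\Bw\|_{L^2(D)}\big)\qquad\text{for }\Bw\in X .
\end{equation}
Hence $\cL:X\to Y$ has a finite-dimensional kernel and closed range. Moreover, it is not surjective.
\end{lemma}

\begin{proof}
Let $L_F=L-B(F_Q,\cdot)$, with symbol $L_F(\lambda)$. We have $\langle\varphi,L(\lambda)\varphi\rangle=2\pi\lambda+O(|\lambda|^2)$ and $\langle\varphi,B(F_Q,\varphi)\rangle=Q+O(Q^2)$. By the Lyapunov--Schmidt reduction, the eigenvalues of $L_F(\lambda)$ in a small fixed disc around $0$ are the zeros of a real analytic function
\[
2\pi\lambda-Q+O(|\lambda|^2+Q^2).
\]
So there is exactly one, it is real, and it equals $\lambda_Q=Q/(2\pi)+O(Q^2)$. On the rest of the imaginary axis, $L_F(\lambda)$ is a small perturbation of $L(\lambda)$ in the usual parameter-dependent norms. Therefore, for $Q=\pm\Phi$, the operator $L_F:H_0^2\to H^{-2}$ is an isomorphism on the strip \cite{KMR}.

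In $H_\pm$ the operator $\cL$ corresponds to $L_F-B(v,\cdot)$, and $\|v\|_t\to0$. This gives \eqref{semi} for fields supported far out. For fields with support in a fixed bounded set, \eqref{semi} is the energy estimate. The general case follows by cutting off the stream function, since the commutators are bounded by $\|\Bw\|_{L^2(D)}$.

Suppose that $\cL X=Y$. Since $|\Bu|\le C\Phi/r$ for large $r$, the operator $\cL:V\to V'$ differs from the Riesz isomorphism by a small operator plus a compact one. So it is Fredholm of index zero. Its range contains the dense set $Y$, and hence it is injective.

Let $\lambda=\lambda_\Phi\in(0,\sigma)$, with eigenfunction $g(\theta)$, and let $\Bw_0=\nabla^\perp(\eta e^{\lambda t}g)$ in $H_+$. Then $\Bw_0\in V\setminus X$. For large $t$ its image under $\cL$ corresponds to $-B(v,e^{\lambda t}g)$, which is $O(e^{(\lambda-\sigma)t})$ by Lemma \ref{lem:decay}. Thus $\cL\Bw_0\in Y=\cL X$. This contradicts injectivity on $V$.
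\end{proof}

We shall also use Protter's unique continuation theorem \cite{Protter}. It says that a function $\xi\in C^4$ with $|\Delta^2\xi|\le C\sum_{j\le3}|\nabla^j\xi|$ in a connected open set vanishes identically if it vanishes on an open subset. Here and below $\Delta$ is the Euclidean Laplacian.

The stream functions of $\Bu$ and of solutions to $\cL^*\Bzeta=0$ satisfy such an inequality near the boundary arc. Suppose that one of them vanishes on a subarc together with its derivatives up to order three. Then it can be extended by zero, and so it vanishes near the subarc. By interior analyticity, the corresponding field vanishes in all of $\Omega$.

\begin{proof}[Proof of Proposition \ref{pro:nobranch}]
Assume that such a branch of solutions $\Bu_\tau$ exists. Let $\Gamma_\tau$ be the graph of $\gamma+\tau$. In $\Omega_\tau\cap\cR$ let $\psi_\tau$ be the stream function with $\psi_\tau=0$ on $\Gamma_\tau$, and put
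\[
\omega_\tau(x)=\partial_y^2\psi_\tau\big(x,\gamma(x)+\tau(x)\big).
\]
Fix $\tau$ and $e\in C_c^\infty(I)$. Let $\Bw_1,\Bw_2$ and $\chi_1,\chi_2$ be the first two derivatives of $\Bu_{\tau+se}$ and $\psi_{\tau+se}$ with respect to $s$ at $s=0$, taken at fixed points of $\Omega_\tau$. By the Schauder estimates for the transported problem and its difference quotients, $\chi_1$ and $\chi_2$ are of class $C^4$ up to $\Gamma_\tau$. Outside a compact subset of $\cR$, the fields $\Bw_j$ agree with elements of $X$. We have
\[
\cL\Bw_1=0,\qquad \cL\Bw_2=-2\Bw_1\cdot\nabla\Bw_1\qquad\text{in }\Omega_\tau .
\]
Differentiating the conditions $\psi=\partial_y\psi=0$ on $\Gamma_{\tau+se}$, we get
\begin{equation}\label{bdata}
\chi_1=0,\qquad \partial_y\chi_1=-e\,\omega_\tau,\qquad \chi_2=e^2\omega_\tau\qquad\text{on }\Gamma_\tau .
\end{equation}

\textbf{Step 1.} \emph{There is $\tau$ with $\omega_\tau\not\equiv0$ on $I$.} Otherwise \eqref{bdata} shows that $\Bw_1\in\ker\cL$ for every $e$. Differentiating $\omega_{\tau+se}=0$ gives $e\,\partial_y^3\psi_\tau=-\partial_y^2\chi_1$ on $\Gamma_\tau$. The right-hand side ranges over a finite-dimensional space, so $\partial_y^3\psi_\tau=0$ over $I$. By unique continuation $\Bu_\tau=0$, which is impossible since $\Phi>0$.

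Fix such a $\tau$ and drop it from the notation. Let $I_1\Subset I$ be an interval on which $\omega\neq0$. From now on $e\in C_c^\infty(I_1)$.

\textbf{Step 2.} \emph{The first variation.} Let $\Bf\in L^2(D)$, and let $\Bzeta\in Z$ solve $\cL^*\Bzeta=\Bf$. Let $\xi$ be its stream function in $\Omega\cap\cR$, so that $\xi=\nabla\xi=0$ on $\Gamma$. Split $\Bw_j$ into an element of $X$ and a field supported in $\cR$, and integrate by parts in the second piece. The convective terms give no boundary contribution, because $\Bu=\Bzeta=0$ on $\Gamma$. We obtain
\begin{equation}\label{green}
\int_\Omega(\cL\Bw_j)\cdot\Bzeta-\int_D\Bw_j\cdot\Bf=\int_\Gamma\big(\partial_n\chi_j\,\Delta\xi-\chi_j\,\partial_n\Delta\xi\big)\,ds .
\end{equation}
For $j=1$ the last term is absent, and for $j=2$ we only use $\Bf=0$.

By Lemma \ref{lem:fredholm} there is $\Bzeta_0\in Z\setminus\{0\}$ with $\cL^*\Bzeta_0=0$. Let $\xi_0$ be its stream function. Take $j=1$ in \eqref{green}. Since $e$ is arbitrary, \eqref{bdata} gives $\Delta\xi_0=0$ on $\Gamma$ over $I_1$.

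\textbf{Step 3.} \emph{The second variation.} Now \eqref{green} with $j=2$ reads
\begin{equation}\label{second}
\int_\Gamma e^2\,\omega\,\partial_n\Delta\xi_0\,ds=-2\int_\Omega(\Bw_1\cdot\nabla\Bzeta_0)\cdot\Bw_1 .
\end{equation}
We claim that the right-hand side is bounded by $C\|\Bw_1\|_{L^2(D)}^2$. Near the arc over $\overline I$ this holds because $\nabla\Bzeta_0$ is bounded there. For the rest, multiply $\chi_1$ by a cutoff function which vanishes near this arc and equals $1$ outside a compact subset of $\cR$. This gives a field $\tilde\Bw\in X$ with $\|\cL\tilde\Bw\|_Y\le C\|\Bw_1\|_{L^2(D)}$. By \eqref{semi}, $\|\tilde\Bw\|_X\le C\|\Bw_1\|_{L^2(D)}$. The claim follows, since $\int|\tilde\Bw|^2|\nabla\Bzeta_0|\le C\|\tilde\Bw\|_X^2\|\Bzeta_0\|_Z$.

Next, restrict $e$ to the subspace of finite codimension on which $\Bw_1$ is orthogonal to $\ker\cL$ in $L^2(D)$. Since the range of $\cL$ is closed, we can solve $\cL^*\Bzeta=\Bf:=\Bw_1|_D$ with $\|\Bzeta\|_Z\le C\|\Bf\|_2$. Local $H^2$ regularity of $\Bzeta$ bounds the trace of $\Delta\xi$ over $I$ in $H^{1/2}$ by $C\|\Bf\|_2$. Hence \eqref{green} with $j=1$ gives $\|\Bw_1\|_{L^2(D)}\le C\|e\|_{H^{-1/2}}$. Therefore, on this subspace,
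\[
\Big|\int_\Gamma e^2\,\omega\,\partial_n\Delta\xi_0\,ds\Big|\le C\|e\|_{H^{-1/2}}^2 .
\]

Suppose that $\omega\,\partial_n\Delta\xi_0$ is bounded away from zero on a subinterval of $I_1$. Then $\|e\|_{L^2}\le C\|e\|_{H^{-1/2}}$ on an infinite-dimensional space of functions supported there. This contradicts the compactness of the embedding. Thus $\partial_n\Delta\xi_0=0$ over $I_1$, and all derivatives of $\xi_0$ up to order three vanish on this arc. By unique continuation $\Bzeta_0=0$, a contradiction.
\end{proof}

It remains to produce a branch from a non-meagre set of parameters.

\begin{lemma}\label{lem:branch}
Let $\mathcal O\subset P$ be open, let $\mathcal B\subset\R^n$ be an open ball, and let $G$ be an analytic map from $\mathcal O\times\mathcal B$ into a Banach space. If the projection of $G^{-1}(0)$ to $P$ is not meagre, then $G(\tau,c(\tau))=0$ for some analytic map $c$ defined on a nonempty open subset of $\mathcal O$.
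\end{lemma}

\begin{proof}
We use induction on $n$. Let $c_0$ be the center of $\mathcal B$. If the relatively closed set $\{\tau:G(\tau,c_0)=0\}$ is not meagre, it has an interior point, and we take $c\equiv c_0$. This also settles the case $n=0$.

Otherwise, the zeros $(\tau,c)$ with $G(\tau,c_0)\ne0$ have a non-meagre projection. At such a zero, $G(\tau,\cdot)$ vanishes to finite order. So the zero lies in one of the countably many sets
\[
\Sigma_{\alpha,j}=\{G=0,\ \partial_c^\alpha G=0,\ \partial_{c_j}\partial_c^\alpha G\neq0\}.
\]
Apply the implicit function theorem to a suitable scalar component of $\partial_c^\alpha G$. It shows that $\Sigma_{\alpha,j}$ is locally contained in an analytic graph $c_j=g(\tau,c')$, where $c'\in\R^{n-1}$. Since $P$ is separable, countably many such graphs suffice. The zeros of $G$ on one of them have a non-meagre projection, and we apply the induction hypothesis on that graph.
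\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We begin with Part (2). By Lemma \ref{lem:decay}, the exceptional set is the projection of $\mathcal G^{-1}(0)$ to $P_0$. By Lemma \ref{lem:fredholm} and the Lyapunov--Schmidt reduction, $\mathcal G^{-1}(0)$ is locally parametrized, analytically, by the zero set of a map $G(\tau,c)$ as in Lemma \ref{lem:branch}, with $n=\dim\ker\cL$. Countably many such pieces cover $\mathcal G^{-1}(0)$. By Lemma \ref{lem:branch} and Proposition \ref{pro:nobranch}, each piece has a meagre projection. This proves Part (2).

For Part (1), note that the Stokes flow $\BU_\tau$, and hence $A(\Omega_\tau)$, depends analytically on $\tau$. So the set where $A\neq0$ is open. Suppose that $A$ vanishes on an open set. We repeat the proof of Proposition \ref{pro:nobranch} for the branch $\BU_\tau$, with $\cL$ the Stokes operator on $V$. Its kernel is trivial, so Step 1 applies.

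As $\Bzeta_0$ we take the Stokes flow $\nabla^\perp(\eta r^2\sin^2\theta)+\Bz$, where the first term is supported in $H_+$ and $\Bz\in V$. It exists by the Riesz theorem, because the first term solves the Stokes system for large $r$. It is not zero, because the first term is not in $V$.

Since $A\equiv0$, the stream functions of $\Bw_1$ and $\Bw_2$ in $H_+$ are clamped and have vanishing $a_\chi$. By \eqref{lin1}, $|\Bw_j|+r|\nabla\Bw_j|=O(r^{-3/2})$ there. So infinity contributes nothing to \eqref{green} with $\Bzeta=\Bzeta_0$ and $\Bf=0$. Step 2 gives $\Delta\xi_0=0$ over $I_1$. The right-hand side of \eqref{second} is now absent, so $\partial_n\Delta\xi_0=0$ over $I_1$ as well. Hence $\Bzeta_0=0$, and this contradiction proves Part (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLWX} J. Bang, C. Gui, H. Liu, Y. Wang, and C. Xie. Self-similar solutions to the steady Navier--Stokes equations in a two-dimensional sector. arXiv:2412.07283.

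\bibitem{BDZ} W. H. H. Banks, P. G. Drazin, and M. B. Zaturska. On perturbations of Jeffery--Hamel flow. \emph{J. Fluid Mech.}, 186, 1988.

\bibitem{Galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}. Second edition, Springer, 2011.

\bibitem{GPS} G. P. Galdi, M. Padula, and V. A. Solonnikov. Existence, uniqueness and asymptotic behaviour of solutions of steady-state Navier--Stokes equations in a plane aperture domain. \emph{Indiana Univ. Math. J.}, 45, 1996.

\bibitem{GHS} M. Goldshtik, F. Hussain, and V. Shtern. Symmetry breaking in vortex-source and Jeffery--Hamel flows. \emph{J. Fluid Mech.}, 232, 1991.

\bibitem{GW} J. Guillod and P. Wittwer. On the stationary Navier--Stokes equations in the half-plane. \emph{Ann. Henri Poincar\'e}, 17, 2016.

\bibitem{Henry} D. Henry. \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}. Cambridge University Press, 2005.

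\bibitem{Kon} V. A. Kondratiev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.}, 16, 1967.

\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya, and J. Rossmann. \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}. American Mathematical Society, 1997.

\bibitem{Mielke} A. Mielke. Reduction of quasilinear elliptic equations in cylindrical domains with applications. \emph{Math. Methods Appl. Sci.}, 10, 1988.

\bibitem{N96} S. A. Nazarov. On the two-dimensional aperture problem for Navier--Stokes equations. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 323, 1996.

\bibitem{N99} S. A. Nazarov. The Navier--Stokes problem in a two-dimensional domain with angulate outlets to infinity. \emph{Zap. Nauchn. Sem. POMI}, 257, 1999.

\bibitem{NSV1} S. A. Nazarov, A. Sequeira, and J. H. Videman. Steady flows of Jeffrey--Hamel type from the half-plane into an infinite channel. 1. Linearization on an antisymmetric solution. \emph{J. Math. Pures Appl.}, 80, 2001.

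\bibitem{NSV2} S. A. Nazarov, A. Sequeira, and J. H. Videman. Steady flows of Jeffrey--Hamel type from the half-plane into an infinite channel. 2. Linearization on a symmetric solution. \emph{J. Math. Pures Appl.}, 81, 2002.

\bibitem{Protter} M. H. Protter. Unique continuation for elliptic equations. \emph{Trans. Amer. Math. Soc.}, 95, 1960.

\bibitem{SD} I. J. Sobey and P. G. Drazin. Bifurcations of two-dimensional channel flows. \emph{J. Fluid Mech.}, 171, 1986.

\end{thebibliography}

\end{document}
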